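\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\Ai}{A^{\mathrm{restricted}}_{\infty}}
\newcommand{\Fw}{F^2_{\alpha,w}}
\newcommand{\ms}{\mu^{\sharp}_{w,r}}
\newcommand{\mh}{\widehat{\mu}_{w,r}}
\newcommand{\mt}{\widetilde{\mu}}
\newcommand{\wh}{\widehat{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Singular values of Toeplitz operators]{Singular values of Toeplitz operators on weighted Fock spaces with $A_\infty$-type weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

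\begin{abstract}
We determine, up to constant factors in size and index, all singular values of a Toeplitz operator with an arbitrary positive measure symbol on the Fock space $\Fw$ with an $A_\infty$-type weight. They are given by the decreasing rearrangement of an explicit maximal function of the symbol. This characterizes the Schatten $h$-class Toeplitz operators with no convexity or growth condition on $h$. We also find exactly those $h$ for which the average function or the Berezin transform gives a criterion. They include $h(t)=t^p$ for all $p>0$.
\end{abstract}
\maketitle

\section{Introduction}

For $\kappa>0$ and a function $f$ on $\C$, write $|f(z)|_\kappa:=|f(z)|e^{-\kappa|z|^2/2}$. Given $\alpha>0$ and a weight $w$, the weighted Fock space $\Fw$ consists of the entire functions $f$ with
$$\|f\|^2:=\int_\C|f|_\alpha^2\,w\,dA<\infty,$$
where $A$ is area measure. The classical Fock space is $F^2_\kappa:=F^2_{\kappa,\kappa/\pi}$, and its norm is written $\|\cdot\|_\kappa$. We work with the class $\Ai$ of \cite{Is,CFP}. A weight $w$ belongs to it if, for some $1<p<\infty$,
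$$\sup_Q\left(\int_Qw\,dA\right)\left(\int_Qw^{-1/(p-1)}dA\right)^{p-1}<\infty,$$
where $Q$ runs over the unit squares with sides parallel to the axes.

Throughout, $\mu$ is a locally finite positive Borel measure on $\C$. The Toeplitz operator $T_\mu$ on $\Fw$ is given by the quadratic form
$$\langle T_\mu f,f\rangle=\int_\C|f|_\alpha^2\,d\mu.$$
When it is bounded, we put
$$s_{n+1}(T_\mu):=\inf_{\operatorname{codim}V\le n}\ \sup_{f\in V,\,\|f\|=1}\langle T_\mu f,f\rangle,\qquad N_\mu(t):=\#\{n\ge1:s_n(T_\mu)>t\}.$$
For compact $T_\mu$ the $s_n(T_\mu)$ are its singular values. By a \emph{gauge} we mean a continuous strictly increasing function $h$ on $[0,\infty)$ with $h(0)=0$. As in \cite{EMMN}, $T\in\s_h$ means that $\sum_nh(cs_n(T))<\infty$ for some $c>0$. Similarly, $g\in L_h$ means that $\int h(cg)\,dA<\infty$ for some $c>0$. The gauge $t^p$ gives the Schatten class $\s_p$.

Let $B^w_z$ be the reproducing kernel of $\Fw$, let $b^w_z:=B^w_z/\|B^w_z\|$, and write $w(E):=\int_Ew\,dA$. The usual tools for studying $T_\mu$ are the average function and the Berezin transform,
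$$\mh(z):=\frac{\mu(D(z,r))}{w(D(z,r))},\qquad \mt(z):=\int_\C|b^w_z|_\alpha^2\,d\mu.$$
Chen \cite{Ch} used them to describe boundedness and compactness for $w\in\Ai$. He also proved that $T_\mu\in\s_h$, $\mt\in L_h$ and $\mh\in L_h$ are equivalent when $h$ is convex and $r$ is small. This covers $\s_p$ for $p\ge1$. For classical, Fock--Sobolev and generalized Fock spaces the $\s_p$ criterion is known for all $p>0$ \cite{IZ,CIJ,IVW}, and symmetrically normed ideals are treated in \cite{Or}.

The closest work on individual singular values is that of El-Fallah and El Ibbaoui \cite{EE}. For a large class of spaces with continuous weights, they proved trace estimates for convex and concave $h$, and showed that local averages detect regular rates of decay that are at most polynomial. They also showed that local averages do not determine the singular values in general. A polynomial restriction is likewise present in the recent results of \cite{LWX} on Hankel operators. Faster decay is understood for special symbols on $F^2_\alpha$; see \cite{RW}, and \cite{FP}, where compactly supported symbols are treated by means of orthogonal polynomials.

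Our aim is an estimate valid for every measure and every rate of decay. Let $\mathcal P_k$ be the set of monic polynomials of degree $k$. For $r>0$ put $R_k:=r\sqrt{k+1}$ and
\begin{equation}\label{sharp}
\ms(z):=\sup_{k\ge0}\ \frac{1}{(2R_k)^{2k}\,w(D(z,R_k))}\ \min_{q\in\mathcal P_k}\int_{D(z,R_k)}|q|^2d\mu.
\end{equation}
The term $k=0$ is $\mh(z)$. The minimum is the squared norm of the $k$th monic orthogonal polynomial of $\mu|_{D(z,R_k)}$, so it is either zero or a quotient of two consecutive moment determinants. We write $g^*(x):=\inf\{t>0:A(\{g>t\})\le x\}$ for the decreasing rearrangement of $g$. Our main result appears to be new even for constant $w$.

\begin{theorem}\label{main}
Let $\alpha,r>0$ and $w\in\Ai$. There is $C=C(\alpha,r,w)$ such that, whenever $T_\mu$ is bounded on $\Fw$,
\begin{equation}\label{count}
C^{-1}A(\{\ms>Ct\})\le N_\mu(t)\le C\,A(\{\ms>t/C\}),\qquad t>0.
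\end{equation}
Consequently,
$$C^{-1}(\ms)^*(Cn)\le s_{n+1}(T_\mu)\le C\,(\ms)^*(n/C),\qquad n\ge0.$$
\end{theorem}

\begin{corollary}\label{allh}
Let $\alpha,r>0$ and $w\in\Ai$. For every gauge $h$, we have $T_\mu\in\s_h$ if and only if $\ms\in L_h$. Moreover, for bounded $T_\mu$ and with $C$ as above,
$$C^{-1}\int_\C h(\ms/C)\,dA\le\sum_{n\ge1}h(s_n(T_\mu))\le C\int_\C h(C\ms)\,dA.$$
\end{corollary}

The next theorem gives the exact range of validity of the criteria in \cite{Ch}.

\begin{theorem}\label{range}
Let $\alpha,r>0$, $w\in\Ai$, and let $h$ be a gauge. Consider the conditions
$$\text{\rm(a) }T_\mu\in\s_h;\qquad\text{\rm(b) }\mt\in L_h;\qquad\text{\rm(c) }\mh\in L_h.$$
Then {\rm(b)}$\Rightarrow${\rm(a)}$\Rightarrow${\rm(c)} for every $\mu$. Each of the implications {\rm(c)}$\Rightarrow${\rm(a)} and {\rm(a)}$\Rightarrow${\rm(b)} holds for every $\mu$ if and only if there are $M>1$ and $t_0>0$ such that
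\begin{equation}\label{H}
h(t/M)\le h(t)/2,\qquad0<t\le t_0.
\end{equation}
In particular, the three conditions are equivalent for $h(t)=t^p$, $0<p<\infty$. In this case
$$\|T_\mu\|_{\s_p}\asymp\|\mt\|_{L^p(dA)}\asymp\|\mh\|_{L^p(dA)}.$$
\end{theorem}

Theorem \ref{main} is deduced from an estimate with no loss in the index. Let $Z$ be a finite family of points, counted with multiplicity. Let $I^\kappa_Z$ be the space of functions in $F^2_\kappa$ that vanish on $Z$, and put
$$\rho^\kappa_Z(z):=\max\{|f(z)|_\kappa^2:f\in I^\kappa_Z,\ \|f\|_\kappa\le1\}.$$
This function depends on neither $w$ nor $\mu$. For distinct points it equals
\begin{equation}\label{gram}
\rho_Z^\kappa(z)=\frac{G_\kappa(Z\cup\{z\})}{G_\kappa(Z)},\qquad G_\kappa(Z):=\det\left(e^{\kappa x\bar y-\frac\kappa2|x|^2-\frac\kappa2|y|^2}\right)_{x,y\in Z}.
\end{equation}
Define
$$\beta^\kappa_n(\mu):=\inf_{\#Z\le n}\ \sup_{z\in\C}\frac1{w(D(z,1))}\int_{D(z,1)}\rho^\kappa_Z\,d\mu.$$

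\begin{theorem}\label{zeros}
Let $0<\kappa<\alpha<\lambda$, $\tau>1$ and $w\in\Ai$. If $T_\mu$ is bounded on $\Fw$, then for all $n\ge0$,
\begin{equation}\label{exact}
\beta^\kappa_n(\mu)\lesssim s_{n+1}(T_\mu)\lesssim\beta^\lambda_n(\mu)
\end{equation}
and
\begin{equation}\label{tau}
\beta^\alpha_{\lfloor\tau n\rfloor}(\mu)\lesssim s_{n+1}(T_\mu),\qquad s_{\lfloor\tau n\rfloor+1}(T_\mu)\lesssim\beta^\alpha_n(\mu),
\end{equation}
with constants independent of $\mu$ and $n$. Each of the four inequalities fails in general at its endpoint $\kappa=\alpha$, $\lambda=\alpha$ or $\tau=1$.
\end{theorem}

The case $n=0$ is the norm estimate of \cite{Ch}. Theorem \ref{zeros} is a Fock space counterpart of the description of $n$-widths by Blaschke products due to Fisher and Micchelli \cite{FM}.

The main difficulty is the first inequality in \eqref{exact}, where one family of $n$ points must work on all disks at once. We choose it by maximizing a weighted Gram determinant, and localize the resulting Lagrange functions by Gaussian factors. This device comes from the theory of Fekete points; see \cite{LO}. For a general measure it loses a power of the local number of points. The key step is to show that this loss is absorbed by an arbitrarily small change of the parameter $\kappa$.

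Section \ref{pre} collects preliminaries, and Section \ref{rke} contains the kernel estimates. Theorems \ref{zeros} and \ref{main} are proved in Section \ref{sv}, and Corollary \ref{allh} and Theorem \ref{range} in Section \ref{sc}. Section \ref{app} gives two applications.

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Unless stated otherwise, constants depend only on $w$ and on fixed parameters such as $\alpha,r,\kappa,\lambda,\tau$.

\section{Preliminaries}\label{pre}

The normalized kernels $e^\kappa_a(z):=e^{\kappa z\bar a-\kappa|a|^2/2}$ of $F^2_\kappa$ satisfy $|e^\kappa_a(z)|_\kappa=e^{-\kappa|z-a|^2/2}$. We have $|f(z)|_\kappa\le\|f\|_\kappa$ for all $z$. The operator $U^\kappa_af(z):=f(z+a)e^\kappa_{-a}(z)$ is unitary on $F^2_\kappa$, and $|U^\kappa_af(z)|_\kappa=|f(z+a)|_\kappa$; see \cite{Zh}.

Partition $\C$ into half-open unit squares $Q_\nu$ centered at the points $\nu\in\Z^2\subset\C$. Put
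$$\wh(z):=w(D(z,1)),\quad w_\nu:=w(Q_\nu),\quad\theta_\nu:=\frac{\mu(Q_\nu)}{w_\nu},\quad[f]_\nu:=\max_{|z-\nu|\le2}|f(z)|_\alpha.$$
The following facts come from \cite{Is,CFP}; see \cite[Lemmas 2.1, 2.2 and 3.1]{Ch}.

\begin{lemma}\label{weight}
Let $\alpha,r>0$ and $w\in\Ai$.
\begin{enumerate}
\item We have $w(D(z,r))\asymp\wh(z)$ and $w_\nu\asymp\wh(\nu)$. There is $b>0$ such that $\wh(z)\lesssim e^{b|z-\xi|}\wh(\xi)$ for all $z,\xi$.
\item Every entire $f$ satisfies $\wh(z)|f(z)|^2_\alpha\lesssim\int_{D(z,1)}|f|_\alpha^2\,w\,dA$.
\item We have $\|B^w_z\|^2\asymp e^{\alpha|z|^2}/\wh(z)$.
\end{enumerate}
\end{lemma}

Parts (1) and (2) give, for entire $f$,
\begin{equation}\label{norm}
\|f\|^2\asymp\sum_\nu w_\nu[f]_\nu^2.
\end{equation}
Part (1) gives
\begin{equation}\label{big}
e^{-CR}\le\frac{w(D(z,R))}{w_\nu}\le e^{CR}\qquad\text{if }R\ge r\text{ and }|\nu-z|\le R+1.
\end{equation}
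Cutting $Q_\nu$ into congruent squares of diameter less than $r$ and choosing one of largest $\mu$-measure, we see that
\begin{equation}\label{hatlow}
\mh\gtrsim\theta_\nu\quad\text{on a subset of $Q_\nu$ of area}\gtrsim1.
\end{equation}
It follows that $\sup_z\mh(z)\asymp\sup_\nu\theta_\nu$. Applying this to $\rho^\kappa_Z\,d\mu$ yields
\begin{equation}\label{beta}
\beta^\kappa_n(\mu)\asymp\inf_{\#Z\le n}\ \sup_\nu\frac1{w_\nu}\int_{Q_\nu}\rho_Z^\kappa\,d\mu.
\end{equation}
Also, $T_\mu$ is bounded if and only if $\sup_\nu\theta_\nu<\infty$. Sufficiency follows from \eqref{norm}, and necessity by testing on $e^\alpha_\nu$.

We next record a classical minimum modulus estimate.

\begin{lemma}\label{factor}
Let $f$ be entire, $f(a)\ne0$, and $|f|\le e^K|f(a)|$ on $D(a,4R)$. Then there are $d\le2K$ and $p\in\mathcal P_d$ such that
$$|f(z)|\ge e^{-4K}|f(a)|\,R^{-d}|p(z)|,\qquad z\in D(a,R).$$
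\end{lemma}
\begin{proof}
We may assume that $a=0$, $R=1$ and $f(0)=1$. Let $\zeta_1,\dots,\zeta_d$ be the zeros of $f$ in $D(0,2)$. Jensen's formula gives $2^d\le e^K$. Put $p(z)=\prod(z-\zeta_j)$ and $B(z)=\prod2(z-\zeta_j)/(4-\bar\zeta_jz)$. The function $K-\log|f/B|$ is harmonic and non-negative in $D(0,2)$, and at most $K$ at the origin. By Harnack's inequality it is at most $3K$ on $D(0,1)$. Hence on that disk $|f|\ge e^{-2K}|B|\ge e^{-2K}3^{-d}|p|\ge e^{-4K}|p|$.
\end{proof}

For a finite positive measure $\sigma$ with bounded support, let $\gamma_k(\sigma):=\min_{q\in\mathcal P_k}\int|q|^2d\sigma$. A minimizer can be chosen with all its zeros in any given closed disk carrying $\sigma$, since projecting a zero onto the disk does not increase $|q|$ there. If $\sigma$ is carried by $Q_0$, multiplication by $z$ shows that
\begin{equation}\label{half}
\gamma_{k+1}(\sigma)\le\gamma_k(\sigma)/2.
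\end{equation}
In this case, let $m(\sigma)$ be the least $k\ge0$ with $\gamma_k(\sigma)\le1$.

\begin{lemma}\label{atoms}
Let $\sigma$ be a finite positive measure on $Q_0$ and $m=m(\sigma)$. There is a positive measure $\sigma'$ of the same mass, carried by at most $(m+1)^2$ points of $Q_0$, such that every entire function $f$ with values in a Hilbert space satisfies
$$\left|\,\|f\|_{L^2(\sigma)}-\|f\|_{L^2(\sigma')}\right|\le4\max_{|\xi|=2}\|f(\xi)\|.$$
\end{lemma}
\begin{proof}
By the Richter--Tchakaloff theorem \cite{BT}, the integrals of $N$ real integrable functions against a positive measure are reproduced by a positive measure with at most $N$ atoms. The atoms may be taken in any set carrying the original measure. We thus obtain $\sigma'$ with the same moments $\int z^i\bar z^j$, $0\le i,j\le m$, as $\sigma$.

Let $q\in\mathcal P_m$ be a minimizer for $\gamma_m(\sigma)$ with zeros in the closed unit disk. Then $|q|\ge1$ on $|\xi|=2$, and $q$ has norm at most $1$ in both $L^2$ spaces. For $|z|<2$ put
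$$g(z):=\frac1{2\pi i}\int_{|\xi|=2}\frac{f(\xi)\,d\xi}{q(\xi)(\xi-z)}.$$
By Cauchy's formula, $f-qg$ is a polynomial of degree less than $m$, so its two $L^2$ norms agree. Since $\|g\|\le2\max_{|\xi|=2}\|f(\xi)\|$ on $Q_0$, the triangle inequality completes the proof.
\end{proof}

\section{Reproducing kernel estimates}\label{rke}

If $(f_j)$ is an orthonormal basis of $I^\kappa_Z$, then $\rho^\kappa_Z=\sum_j|f_j|^2_\kappa$. Thus $\rho_Z^\kappa(z)$ is the squared distance from $e^\kappa_z$ to $(I^\kappa_Z)^\perp$, which gives \eqref{gram}. The function $\rho_Z^\kappa$ is continuous, takes values in $[0,1]$, vanishes exactly on $Z$, and satisfies $\rho^\kappa_{Z-a}(z)=\rho^\kappa_Z(z+a)$. Since $I^\kappa_Z$ has codimension $\#Z$, we have $\frac\kappa\pi\int(1-\rho_Z^\kappa)\,dA=\#Z$. Therefore
\begin{equation}\label{area}
A(\{\rho^\kappa_Z<\eta\})\le\frac{\pi\,\#Z}{\kappa(1-\eta)},\qquad0<\eta<1.
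\end{equation}

The first two lemmas describe the effect of changing $\kappa$.

\begin{lemma}\label{gain}
Let $0<\kappa<\kappa'$ and $\|f\|_\kappa\le1$. Then $\|f\|_{\kappa'}\le1$, and the following hold.
\begin{enumerate}
\item If $L\ge0$ and $|f(z)|^2_{\kappa'}\le e^{-L}$ for $|z|\le1$, then $\|f\|_{\kappa'}\lesssim(1+L)^{-1}$.
\item If $f$ has at least $d$ zeros in $|z|\le1$, then $\|f\|_{\kappa'}\lesssim(1+d)^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f=\sum c_jz^j$ we have $\|f\|_\kappa^2=\sum|c_j|^2j!\,\kappa^{-j}$, which decreases in $\kappa$. In case (1), Cauchy's estimates give $|c_j|^2\le e^{\kappa'-L}$. Hence
$$\|f\|^2_{\kappa'}\le e^{\kappa'-L}\sum_{j\le\sqrt L}\frac{j!}{(\kappa')^{j}}+\left(\frac\kappa{\kappa'}\right)^{\sqrt L}\lesssim(1+L)^{-2}.$$
In case (2), divide $f$ by the monic polynomial with these $d$ zeros and apply the maximum principle on $|z|\le4$. This gives $|f|\le e^{8\kappa}(2/3)^d$ on the closed unit disk, so (1) applies with $L=\max\{0,2d\log\frac32-16\kappa\}$.
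\end{proof}

\begin{lemma}\label{add}
Let $0<\kappa<\lambda$ and $\tau>\lambda/\kappa$. For every finite family $Z$ there is a family $Z'$ with $\#Z'\le\tau\,\#Z$ and $\rho^\lambda_{Z'}\lesssim\rho^\kappa_Z$ on $\C$.
\end{lemma}
\begin{proof}
Choose $\delta$ and $\eta\in(0,1)$ with $\lambda-\kappa<\delta\le(\tau-1)\kappa(1-\eta)$, and put $\ell=\sqrt{\pi/\delta}$. Averaging over translations and using \eqref{area}, we find a translate $\Lambda$ of $\ell\Z^2$ for which
$$Y:=\{y\in\Lambda:\rho_Z^\kappa(y)<\eta\}$$
has at most $(\tau-1)\#Z$ points. Let $Z'$ be the union of $Z$ and $Y$, with multiplicities added. Applying some $U^\delta_u$ to the Weierstrass sigma function gives an entire function $S$ with $|S(z)|_\delta\asymp\operatorname{dist}(z,\Lambda)$; see \cite[Chapter 1]{Zh}. In particular, $|S'(y)|_\delta\asymp1$ for $y\in\Lambda$.

Fix a unit vector $f\in I^\lambda_{Z'}$ and a point $a\notin\Lambda$. Put $\eps=\kappa+\delta-\lambda>0$ and $F=fe^\eps_a$, so that $|F(z)|_{\kappa+\delta}\le e^{-\eps|z-a|^2/2}$. If $y\in\Lambda\setminus Y$, then $\rho^\kappa_Z(y)\ge\eta$. Hence $y\notin Z$, and there is $g_y\in I_Z^\kappa$ with
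$$g_y(y)=F(y)/S'(y),\qquad\|g_y\|_\kappa\lesssim e^{-\eps|y-a|^2/2}.$$
Thus $\sum_y\|g_y\|_\kappa\lesssim1$, and
$$g(z):=\frac{F(z)}{S(z)}-\sum_{y\in\Lambda\setminus Y}\frac{g_y(z)}{z-y}$$
is entire and vanishes on $Z$.

Outside the disks $D(y,\ell/4)$, $y\in\Lambda$, we have $|g|_\kappa\lesssim|F|_{\kappa+\delta}+\sum_y|g_y|_\kappa$, and the right side has $L^2(dA)$ norm $\lesssim1$. By subharmonicity of $|U^\kappa_yg|^2$, the integral of $|g|^2_\kappa$ over $D(y,\ell/4)$ is at most a constant times its integral over $\ell/4<|z-y|<\ell/2$. Hence $\|g\|_\kappa\lesssim1$. Since $|S(a)|_\delta\lesssim\min\{1,|a-y|\}$ for all $y\in\Lambda$,
$$|f(a)|_\lambda=|F(a)|_{\kappa+\delta}\lesssim|g(a)|_\kappa+\sum_y|g_y(a)|_\kappa\lesssim\rho^\kappa_Z(a)^{1/2}.$$
By continuity this also holds for $a\in\Lambda$.
\end{proof}

The remaining two lemmas concern $B^w_z$ and are needed only for statements about $\mt$. The first is proved by Agmon's method of exponential weights.

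\begin{lemma}\label{decay}
There is $\eps>0$ such that $\wh(z)|b^w_a(z)|^2_\alpha\lesssim e^{-\eps|z-a|}$ for all $a,z\in\C$.
\end{lemma}
\begin{proof}
Let $f=b^w_a$ and $\chi(z)=\eps\min\{|z-a|,N\}$, where $0<\eps\le1$ and $N>0$. Put
$$X:=\int_\C e^\chi|f|_\alpha^2\,w\,dA<\infty,\qquad g(z):=\frac\alpha\pi\int_\C e^{\chi(\xi)}f(\xi)e^{\alpha z\bar\xi-\alpha|\xi|^2}dA(\xi).$$
By Lemma \ref{weight}, $|f(\xi)|_\alpha\lesssim\wh(a)^{-1/2}e^{b|\xi-a|/2}$. Hence $g$ is entire, $|g(a)|_\alpha\lesssim\wh(a)^{-1/2}$, and the same integral without the factor $e^\chi$ reproduces $f$. We have
$$|e^{\chi(\xi)}-e^{\chi(z)}|\le\eps|z-\xi|e^{|z-\xi|/2}e^{(\chi(z)+\chi(\xi))/2}.$$
Therefore $u:=g-e^\chi f$ satisfies
$$e^{-\chi(z)/2}|u(z)|_\alpha\lesssim\eps\int_\C e^{\chi(\xi)/2}|f(\xi)|_\alpha\,e^{-\alpha|z-\xi|^2/4}dA(\xi).$$
By Lemma \ref{weight}(1), $\int e^{-\alpha|z-\xi|^2/4}w(z)\,dA(z)\lesssim\wh(\xi)$. The Cauchy--Schwarz inequality and Lemma \ref{weight}(2) now give
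$$\int_\C e^{-\chi}|u|_\alpha^2\,w\,dA\lesssim\eps^2\int_\C e^\chi|f|^2_\alpha\,\wh\,dA\lesssim\eps^2X.$$
In particular $g\in\Fw$. Taking inner products in $L^2(e^{-\alpha|z|^2}w\,dA)$, we get
$$X=\langle g,f\rangle-\langle u,f\rangle\le\frac{|g(a)|}{\|B^w_a\|}+C\eps X\le C+C\eps X.$$
For a small fixed $\eps$ we obtain $X\lesssim1$. Let $N\to\infty$ and apply Lemma \ref{weight}(2).
\end{proof}

\begin{lemma}\label{berlow}
There is $B>0$ such that, for all $\mu$, $\nu$ and $R\ge1$, the inequality $\mt\ge e^{-BR^2}\theta_\nu$ holds on a subset of $D(\nu,R)$ of area at least $\pi R^2/2$.
\end{lemma}
\begin{proof}
We may assume $\mu(Q_\nu)>0$. For $\xi\in Q_\nu$ put
$$\phi_\xi(z):=\log\frac{\|B^w_\xi\|^2\|B^w_z\|^2}{|B^w_\xi(z)|^2}\ge0.$$
By subharmonicity, the mean of $\log|B^w_\xi|^2$ over $D(\xi,2R)$ is at least $\log\|B^w_\xi\|^4$. By Lemma \ref{weight}, the mean of $\phi_\xi$ over that disk is therefore at most $2\alpha R^2+2bR+C$. Since $D(\nu,R)\subset D(\xi,2R)$, the non-negative function
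$$\phi(z):=\frac1{\mu(Q_\nu)}\int_{Q_\nu}\phi_\xi(z)\,d\mu(\xi)$$
has mean $\lesssim R^2$ over $D(\nu,R)$. For $\xi\in Q_\nu$ we have $|b^w_z(\xi)|^2_\alpha\asymp e^{-\phi_\xi(z)}/w_\nu$, so Jensen's inequality gives $\mt\gtrsim\theta_\nu e^{-\phi}$. Now apply Chebyshev's inequality to $\phi$.
\end{proof}

\section{Singular values of Toeplitz operators}\label{sv}

In this section $w\in\Ai$ and $T_\mu$ is bounded on $\Fw$. We begin with the two halves of \eqref{exact}.

\begin{proposition}\label{upper}
If $\lambda>\alpha$, then $s_{n+1}(T_\mu)\lesssim\beta^\lambda_n(\mu)$.
\end{proposition}
\begin{proof}
Let $\#Z\le n$ and let $f\in\Fw$ vanish on $Z$. Put $f_\nu:=fe^{\lambda-\alpha}_\nu$, so that $|f_\nu(z)|^2_\lambda=|f(z)|^2_\alpha e^{-(\lambda-\alpha)|z-\nu|^2}$. By Lemma \ref{weight}(1) and \eqref{norm},
$$\sum_\nu w_\nu\|f_\nu\|_\lambda^2\lesssim\sum_{\nu'}[f]^2_{\nu'}\sum_\nu w_\nu e^{-(\lambda-\alpha)|\nu-\nu'|^2/2}\lesssim\|f\|^2.$$
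Since $f_\nu\in I^\lambda_Z$, we have $|f|^2_\alpha\lesssim\|f_\nu\|^2_\lambda\,\rho^\lambda_Z$ on $Q_\nu$. Hence
$$\langle T_\mu f,f\rangle\lesssim\|f\|^2\sup_\nu\frac1{w_\nu}\int_{Q_\nu}\rho^\lambda_Z\,d\mu.$$
Such $f$ form a subspace of codimension at most $n$, and \eqref{beta} applies.
\end{proof}

\begin{proposition}\label{lower}
If $0<\kappa<\alpha$, then $\beta^\kappa_n(\mu)\lesssim s_{n+1}(T_\mu)$.
\end{proposition}
\begin{proof}
Fix $\kappa<\kappa_1<\kappa_2<\alpha$ and $t>s_{n+1}(T_\mu)$. Put $\sigma_\nu:=(tw_\nu)^{-1}\mu|_{Q_\nu}$. By \eqref{beta}, it suffices to find $Z$ with $\#Z\le n$ and
\begin{equation}\label{goal}
\int\rho^\kappa_Z\,d\sigma_\nu\lesssim1\qquad\text{for all }\nu.
\end{equation}
After translation, Lemma \ref{atoms} associates with $\sigma_\nu$ an integer $m_\nu$ and a measure $\sum_{x\in X_\nu}c_x\delta_x$. Here $X_\nu\subset Q_\nu$, $\#X_\nu\le(m_\nu+1)^2$, and $0<c_x\le\theta_\nu/t$. Let $X=\bigcup_\nu X_\nu$, and let $M>0$ be a constant to be fixed in Step 1. For subsets $Z\subset X$ with $\#Z\le n+1$ define
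$$\Phi(Z):=G_{\kappa_1}(Z)\prod_{x\in Z}\frac{c_x}M,\qquad\Phi(\emptyset):=1.$$
Since $0<G_{\kappa_1}\le1$ and the $c_x$ are bounded, $\Phi$ is positive and bounded. Choose $Z$ with $\Phi(Z)\ge\frac12\sup\Phi$.

\smallskip
\emph{Step 1. For a suitable $M$, independent of $\mu,n,t$, we have $\#Z\le n$.}
Suppose that $\#Z=n+1$, and put $n_\nu=\#(Z\cap Q_\nu)$. The implicit constants in this step do not depend on $M$.

Let $x\in Z\cap Q_\nu$. Comparing $Z$ with $Z\setminus\{x\}$ and using \eqref{gram}, we get $c_x\rho^{\kappa_1}_{Z\setminus\{x\}}(x)\ge M/2$. So there is a unit vector $f_x\in I^{\kappa_1}_{Z\setminus\{x\}}$ with $c_x|f_x(x)|^2_{\kappa_1}\ge M/2$. It has at least $n_\nu-1$ zeros in $Q_\nu$, so Lemma \ref{gain}(2) gives $\|U^{\kappa_1}_\nu f_x\|_{\kappa_2}\lesssim1/n_\nu$. Consequently
$$F_x:=w_\nu^{-1/2}f_x\,e_\nu^{\alpha-\kappa_1}$$
vanishes on $Z\setminus\{x\}$ and satisfies
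\begin{equation}\label{lagr}
w_\nu c_x|F_x(x)|_\alpha^2\gtrsim M,\qquad|F_x(z)|_\alpha\lesssim n_\nu^{-1}w_\nu^{-1/2}e^{-(\alpha-\kappa_2)|z-\nu|^2/2}.
\end{equation}
In particular, the $F_x$ are linearly independent.

For $u\in\C^Z$ put $F=\sum_xu_xF_x$ and $v_\nu=(\sum_{x\in Z\cap Q_\nu}|u_x|^2)^{1/2}$. By \eqref{lagr} and Lemma \ref{weight}(1),
$$w_{\nu'}^{1/2}[F]_{\nu'}\lesssim\sum_\nu v_\nu e^{-(\alpha-\kappa_2)|\nu-\nu'|^2/4}.$$
Young's inequality on $\Z^2$ yields
\begin{equation}\label{bessel}
\|F\|^2\le\sum_\nu w_\nu[F]^2_\nu\le C_1|u|^2.
\end{equation}
On the other hand, Lemma \ref{atoms} applied to $U^\alpha_\nu F$ gives
$$\sum_{x\in X_\nu}c_x|F(x)|_\alpha^2\lesssim\int|F|^2_\alpha\,d\sigma_\nu+[F]^2_\nu.$$
Multiply by $w_\nu$ and sum over $\nu$. Since $F(x)=u_xF_x(x)$ for $x\in Z$, \eqref{lagr} and \eqref{bessel} give
$$M|u|^2\le C_2\left(t^{-1}\langle T_\mu F,F\rangle+|u|^2\right).$$
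Fix $M=C_2(1+C_1)$. Then $\langle T_\mu F,F\rangle\ge t\|F\|^2$ on a space of dimension $n+1$. This contradicts $t>s_{n+1}(T_\mu)$.

\smallskip
\emph{Step 2. The set $Z$ satisfies \eqref{goal}.}
Since $\#Z\le n$, we may compare $Z$ with $Z\cup\{x\}$. This gives $c_x\rho_Z^{\kappa_1}(x)\le2M$ for all $x\in X$. Fix $\nu$ and write $\sigma=\sigma_\nu$, $m=m_\nu$. The weight plays no further role, so we translate and assume that $\nu=0$.

An orthonormal basis of $I^{\kappa_1}_Z$ defines an $\ell^2$-valued entire function with squared norm $e^{\kappa_1|z|^2}\rho^{\kappa_1}_Z(z)$. Applying Lemma \ref{atoms} to it, we obtain
\begin{equation}\label{loss}
\int\rho_Z^{\kappa_1}d\sigma\lesssim(m+1)^2.
\end{equation}
Define $L\ge0$ by $e^{-L}=\max_{|z|\le1}\rho_Z^{\kappa_1}(z)$, and let the maximum be attained at $a$. If $f$ is a unit vector of $I_Z^\kappa$, then $f\in I_Z^{\kappa_1}$ and $\|f\|_{\kappa_1}\le1$. Thus $|f|^2_{\kappa_1}\le e^{-L}$ on the closed unit disk, and Lemma \ref{gain}(1) improves the norm bound to $\|f\|_{\kappa_1}\lesssim(1+L)^{-1}$. It follows that $\rho^\kappa_Z\lesssim(1+L)^{-2}\rho_Z^{\kappa_1}$ on $Q_0$. Hence
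$$\int\rho^\kappa_Z\,d\sigma\lesssim\left(\frac{m+1}{L+1}\right)^2.$$

It remains to show that $m\lesssim L+1$. Take a unit vector $f\in I^{\kappa_1}_Z$ with $|f(a)|^2\ge e^{-L}$. Apply Lemma \ref{factor} with $R=2$ and $K=(L+81\kappa_1)/2$. We obtain $d\le L+81\kappa_1$ and $p\in\mathcal P_d$ with $|p|^2\le e^{C(L+1)}\rho_Z^{\kappa_1}$ on $Q_0$. If $m\le d$, we are done. Otherwise the definition of $m$, together with \eqref{half} and \eqref{loss}, gives
$$1<\gamma_{m-1}(\sigma)\le2^{d+1-m}\gamma_d(\sigma)\lesssim2^{d-m}e^{C(L+1)}(m+1)^2.$$
Again $m\lesssim L+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Propositions \ref{upper} and \ref{lower} give \eqref{exact}. Choose $\kappa\in(\alpha/\tau,\alpha)$ and $\lambda\in(\alpha,\tau\alpha)$. Lemma \ref{add} gives $\beta^\alpha_{\lfloor\tau n\rfloor}\lesssim\beta^\kappa_n$ and $\beta^\lambda_{\lfloor\tau n\rfloor}\lesssim\beta^\alpha_n$, so \eqref{tau} follows. The endpoint statements follow from the next example, with $\gamma=1$ and $\gamma=-1$.
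\end{proof}

\begin{example}
Let $w(z)=(1+|z|)^{2\gamma}$ with $\gamma$ real, and let $\mu$ be area measure on $D(0,1)$. The monomials diagonalize $T_\mu$, and computing their norms gives
$$s_{n+1}(T_\mu)\asymp(n+1)^{-\gamma}\frac{\alpha^n}{(n+1)!}.$$
On the other hand, $\beta^\alpha_n(\mu)\asymp\inf_{\#Z\le n}\int\rho^\alpha_Z\,d\mu$. The integral is the trace of the compression to $I^\alpha_Z$ of the Toeplitz operator with symbol $\mu$ on $F^2_\alpha$. By the min-max principle, it is at least the sum of all eigenvalues of that operator except the $n$ largest. Equality holds when $Z$ is the origin repeated $n$ times. Thus $\beta_n^\alpha(\mu)\asymp\alpha^n/(n+1)!$ for every $\gamma$.

Since $\ms$ does not depend on $\alpha$, the example also shows that the constant factor in the index in Theorem \ref{main} cannot be omitted.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
The rearrangement estimate follows directly from \eqref{count}, whose two inequalities we now prove.

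\smallskip
\emph{The lower bound.} We may assume that $n:=N_\mu(t)$ is finite, so that $s_{n+1}(T_\mu)\le t$. Let $\kappa=\min\{\alpha/2,1/(100r^2)\}$. By Proposition \ref{lower} there is $Z$ with $\#Z\le n$ and
\begin{equation}\label{goodZ}
\int_{Q_\nu}\rho_Z^\kappa\,d\mu\lesssim tw_\nu\qquad\text{for all }\nu.
\end{equation}
By \eqref{area}, it suffices to show that $\ms(z)\lesssim t$ whenever $\rho^\kappa_Z(z)\ge1/2$.

For such $z$ there is a unit vector $g\in I^\kappa_{Z-z}$ with $|g(0)|^2\ge1/2$. Fix $k\ge0$ and put $R=R_k$. Apply Lemma \ref{factor} to $g$ at the origin, with $K=8\kappa R^2+\frac12\log2$. Since $2K\le0.16(k+1)+0.7<k+1$, we obtain $d\le k$ and $p\in\mathcal P_d$ with
$$R^{-2d}|p(\xi)|^2\lesssim e^{65\kappa R^2}|g(\xi)|^2_\kappa\le e^{k+1}\rho^\kappa_Z(z+\xi),\qquad|\xi|<R.$$
The polynomial $q(\xi)=(\xi-z)^{k-d}p(\xi-z)$ belongs to $\mathcal P_k$, and $(2R)^{-2k}|q|^2\lesssim(e/4)^k\rho^\kappa_Z$ on $D(z,R)$. By \eqref{goodZ} and \eqref{big}, the $k$th term of \eqref{sharp} is at most a constant times $t(e/4)^ke^{C\sqrt{k+1}}$. This is $\lesssim t$ uniformly in $k$.

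\smallskip
\emph{The upper bound.} Let $E=\{\ms>t\}$. We show that $N_\mu(Ct)\lesssim A(E)$, and may assume that $A(E)<\infty$. Call $\nu$ \emph{heavy} if $\theta_\nu>C_0t$. Since $\ms\ge\mh$, by \eqref{hatlow} we can fix $C_0$ so that $A(E\cap Q_\nu)\gtrsim1$ for every heavy $\nu$. There are thus finitely many heavy points. For each of them put $d_\nu=1+\operatorname{dist}(\nu,\C\setminus E)$. Then
$$Q_\nu\subset D(\nu,d_\nu),\qquad A(E\cap D(\nu,d_\nu))\gtrsim d_\nu^2.$$
By Vitali's covering lemma, we can select disjoint disks $D(\nu_i,d_i)$ from this family so that each heavy square lies in some $D(\nu_i,3d_i)$. Note that $\sum_id_i^2\lesssim A(E)$.

Choose $z_i\in D(\nu_i,d_i)\setminus E$. Let $k_i\ge0$ be the least integer with $R_{k_i}\ge4d_i$, and put $D_i=D(z_i,R_{k_i})$. Every heavy square lies in some $D_i$, and $\sum_i(k_i+1)\lesssim A(E)$. Since $z_i\notin E$, there is $q_i\in\mathcal P_{k_i}$, with zeros in $\overline{D_i}$, such that
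\begin{equation}\label{qi}
(2R_{k_i})^{-2k_i}\int_{D_i}|q_i|^2d\mu\le t\,w(D_i).
\end{equation}
Let $J$ be a positive integer, and let $Z$ be the family of zeros of $\prod_i(\xi-z_i)^{J(k_i+1)}q_i(\xi)$. Take $\lambda=2\alpha$.

Fix $i$, and write $k=k_i$, $R=R_{k_i}$, $l=J(k+1)$. A unit vector of $I^\lambda_{Z-z_i}$ has the form $\xi^lq_i(z_i+\xi)g(\xi)$ with $g$ entire. The maximum principle gives $|g|\le e^{9\lambda R^2/2}(3R)^{-l}(2R)^{-k}$ for $|\xi|\le3R$. Hence
$$\rho^\lambda_Z\le e^{9\lambda R^2}9^{-l}(2R)^{-2k}|q_i|^2\qquad\text{on }D_i.$$
By \eqref{qi} and \eqref{big}, every square $Q_\nu\subset D_i$ satisfies
$$\int_{Q_\nu}\rho^\lambda_Z\,d\mu\le e^{9\lambda R^2+CR}\,9^{-J(k+1)}\,tw_\nu\le tw_\nu,$$
once $J$ is fixed large enough in terms of $\alpha,r,w$. If $\nu$ is not heavy, the same integral is at most $C_0tw_\nu$, because $\rho^\lambda_Z\le1$. Proposition \ref{upper} now gives $s_{\#Z+1}(T_\mu)\le Ct$. Therefore $N_\mu(Ct)\le\#Z\lesssim A(E)$.
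\end{proof}

\section{Schatten class Toeplitz operators}\label{sc}

Let $h$ be a gauge. By \eqref{hatlow} and Lemma \ref{berlow} with $R=1$, if any of $\mh$, $\ms$, $\mt$ belongs to $L_h$, then
\begin{equation}\label{theta}
\sum_\nu h(c\theta_\nu)<\infty\qquad\text{for some }c>0.
\end{equation}
In particular $(\theta_\nu)$ is bounded, and hence so is $T_\mu$. We may therefore assume boundedness in the proofs below.

\begin{proof}[Proof of Corollary \ref{allh}]
Integrate \eqref{count} over $(0,\infty)$ against the Stieltjes measure $dh(t)$.
\end{proof}

\begin{proposition}\label{compare}
There are $\eps,C>0$, independent of $\mu$, such that
\begin{equation}\label{major}
\ms(z)\lesssim\sup_\nu\theta_\nu e^{-\eps|z-\nu|^2},\qquad\mt(z)\lesssim\sup_\nu\theta_\nu e^{-\eps|z-\nu|},
\end{equation}
and $A(\{\ms>Ct\})\le CA(\{\mt>t\})$ for all $t>0$.
\end{proposition}
\begin{proof}
Take $q(\xi)=(\xi-z)^k$ in \eqref{sharp} and use \eqref{big}. The $k$th term is then at most
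$$4^{-k}e^{CR_k}\sum_{|\nu-z|\le R_k+1}\theta_\nu\lesssim2^{-k}\max_{|\nu-z|\le R_k+1}\theta_\nu.$$
Here $|\nu-z|^2\lesssim k+1$, so the first estimate follows. The second follows from Lemma \ref{decay} after decreasing $\eps$.

Let $B$ be as in Lemma \ref{berlow}. If $C$ is large and $\ms(z)>Ct$, then $\theta_\nu>te^{B+\eps|z-\nu|^2}$ for some $\nu$. Put $R^2=1+\eps|z-\nu|^2/B$. Then $\mt>t$ on at least half of $D(\nu,R)$, and $|z-\nu|\lesssim R$. So the Hardy--Littlewood maximal function of the indicator of $\{\mt>t\}$ is $\gtrsim1$ at $z$. The weak $(1,1)$ inequality gives the last assertion.
\end{proof}

Together with Theorem \ref{main}, this shows that every bounded $T_\mu$ satisfies
$$C^{-1}(\mh)^*(Cn)\le s_{n+1}(T_\mu)\le C\,\mt^*(n/C),\qquad n\ge0.$$

\begin{proof}[Proof of Theorem \ref{range}]
The implications (b)$\Rightarrow$(a)$\Rightarrow$(c) follow from Corollary \ref{allh}, Proposition \ref{compare} and the inequality $\mh\le\ms$.

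Assume \eqref{H}. Iterating it gives $h(ut)\le2u^\gamma h(t)$ for $0<u\le1$ and $t\le t_0$, where $\gamma=\log2/\log M$. If (c) holds, then so does \eqref{theta}, and we may decrease $c$ so that $c\theta_\nu\le t_0$ for all $\nu$. By \eqref{major}, for some $c'>0$,
$$\int_\C h(c'\mt)\,dA\le\sum_\nu\int_\C h(c\theta_\nu e^{-\eps|z-\nu|})\,dA(z)\le\frac{4\pi}{(\gamma\eps)^2}\sum_\nu h(c\theta_\nu)<\infty.$$
Thus (b) holds. For $h(t)=t^p$ the same estimates read
$$\|\mh\|_{L^p}^p\lesssim\|T_\mu\|^p_{\s_p}\lesssim\|\mt\|^p_{L^p}\lesssim\sum_\nu\theta_\nu^p\lesssim\|\mh\|^p_{L^p}.$$

Now assume that \eqref{H} fails for all $M$ and $t_0$. For each $j\ge1$ there is $\eps_j\in(0,1)$ such that the following hold for all $\mu$, $\nu$ and $u>0$:
\begin{enumerate}
\item[(i)] if $d\mu\ge uw_\nu\mathbf 1_{Q_\nu}dA$, then $\ms\ge\eps_ju$ on $D(\nu,2^j)$;
\item[(ii)] if $\theta_\nu\ge u$, then $\mt\ge\eps_ju$ on at least half of $D(\nu,2^j)$.
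\end{enumerate}
For (i), fix $k$ with $R_k\ge2^j+1$ in \eqref{sharp}, and use \eqref{big} and $\gamma_k(A|_{Q_0})>0$. Property (ii) is Lemma \ref{berlow}.

Choose $t_j\in(0,1)$ with $h(t_j)\le2^{-j}$ and $h(\eps_jt_j/j)>h(t_j)/2$. Then choose integers $n_j$ with $2^{-j}\le n_jh(t_j)\le2^{1-j}$. Take sets $\Lambda_j\subset\Z^2$ with $\#\Lambda_j=n_j$ such that all the disks $D(\nu,2^j)$, $\nu\in\Lambda_j$, $j\ge1$, are disjoint. Put $\theta_\nu=t_j$ for $\nu\in\Lambda_j$, and $\theta_\nu=0$ elsewhere. Then $\sum_\nu h(\theta_\nu)<\infty$. Define
$$d\mu_1:=\sum_\nu\theta_\nu w_\nu\mathbf 1_{Q_\nu}dA,\qquad\mu_2:=\sum_\nu\theta_\nu w_\nu\delta_\nu.$$

The average function of $\mu_1$ at $z$ is $\lesssim\max_{|\nu-z|\le r+1}\theta_\nu$, so $\mu_1$ satisfies (c). For $\mu_2$, apply \eqref{norm} to the functions that vanish at the $n$ points with largest $\theta_\nu$. This bounds $s_{n+1}(T_{\mu_2})$ by a constant times the $(n+1)$st largest $\theta_\nu$, so $\mu_2$ satisfies (a).

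However, by (i) and (ii), for every $c>0$ both $\int h(c(\mu_1)^\sharp_{w,r})\,dA$ and $\int h(c\widetilde{\mu_2})\,dA$ are at least
$$\frac\pi2\sum_{j\ge1/c}4^jn_jh(\eps_jt_j/j)\ge\frac\pi4\sum_{j\ge1/c}2^j=\infty.$$
Hence $\mu_1$ fails (a) by Corollary \ref{allh}, and $\mu_2$ fails (b).
\end{proof}

\section{Applications}\label{app}

We finish by strengthening the two applications in \cite[Section 6]{Ch}. Let $\alpha,r>0$ and $w\in\Ai$.

\subsection{Volterra operators}
Let $J_gf(z)=\int_0^zf(\xi)g'(\xi)\,d\xi$. For $g$ of degree one, it is shown in \cite{Ch} that $J_g$ lies in $\s_p$ for $p>2$ but not in $\s_2$.

\begin{corollary}
If $g(z)=az+b$, then $s_n(J_g)\asymp|a|\,n^{-1/2}$ on $\Fw$.
\end{corollary}
\begin{proof}
The Littlewood--Paley formula \cite[Theorem 1.1]{CFP} states that
$$\|f\|^2\asymp|f(0)|^2+\int_\C|f'(z)|^2_\alpha\,\frac{w(z)}{(1+|z|)^2}\,dA(z).$$
Hence $\|J_gf\|^2\asymp\langle T_\mu f,f\rangle$ for $d\mu=|a|^2(1+|z|)^{-2}w\,dA$. By \eqref{major} and $\ms\ge\mh$, we have $\ms(z)\asymp|a|^2(1+|z|)^{-2}$. Theorem \ref{main} gives $s_n(J_g)^2\asymp s_n(T_\mu)\asymp|a|^2/n$.
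\end{proof}

\subsection{Weighted composition operators}
For entire $\varphi$ and $\psi$, let $W_{\varphi,\psi}f=\psi\cdot(f\circ\varphi)$ and
$$\mu(E):=\int_{\varphi^{-1}(E)}|\psi(z)|^2e^{\alpha|\varphi(z)|^2-\alpha|z|^2}w(z)\,dA(z).$$
Then $\|W_{\varphi,\psi}f\|^2=\int|f|_\alpha^2\,d\mu$. If $\psi\in\Fw$, which is necessary for boundedness, then $\mu$ is locally finite. Theorems \ref{main} and \ref{range} therefore give the following result, whose first part is proved in \cite{Ch} for $p\ge2$ and small $r$.

\begin{corollary}
Let $\psi\in\Fw$ and $0<p<\infty$. Then $W_{\varphi,\psi}\in\s_p$ if and only if $\mh\in L^{p/2}(dA)$. Moreover, whenever $W_{\varphi,\psi}$ is compact,
$$C^{-1}(\ms)^*(Cn)\le s_{n+1}(W_{\varphi,\psi})^2\le C\,(\ms)^*(n/C),\qquad n\ge0.$$
\end{corollary}

\end{document}
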